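# KULIKOV'S PROBLEM ON GROUPS OF EXTENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the first issue of the Kourovka Notebook (1965, Problem 1.65) L. Ya. Kulikov asked: *Is the class of groups of abelian extensions of abelian groups closed under taking direct sums?* We show that the answer is negative in the constructible universe, in all its set-generic extensions, and whenever there is a strongly compact cardinal. We also study which groups of cardinality at most $2^{\aleph_0}$ have the form $\mathrm{Ext}(A,B)$. They must be cotorsion, and we prove in ZFC that this suffices outside an explicit class of *critical* groups. Under $V=L$ no critical group of this size occurs, while in the Cohen model all of them do. Hence Kulikov's problem for groups of cardinality at most $2^{\aleph_0}$ is independent of ZFC.

2020 *Mathematics Subject Classification:* Primary 20K35, 20K40; Secondary 03E35, 03E55, 03E75.

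## 1 Introduction

Two problems on extensions in the Kourovka Notebook [15] go back to about 1965. Philip Hall's problem was solved by Göbel and Shelah [10], who used a rigid group to make all self-extensions of a group trivial. Kulikov's Problem 1.65, listed as unsolved in the 2026 edition, concerns the values that Ext can take when it does not vanish. All groups below are abelian.

**Definition 1.1** *A group $E$ is a group of extensions if $E\cong\mathrm{Ext}(A,B)$ for some groups $A$ and $B$.*

Kulikov asks whether the direct sum of two groups of extensions is again one.

Every group of extensions $E$ is cotorsion, that is $\mathrm{Ext}(\mathbb Q,E)=0$. A cotorsion group decomposes as
$$E=C\oplus D,\qquad C=\prod_pC_p,$$
where $D$ is divisible and $C_p$ is a reduced cotorsion module over the $p$-adic integers $J_p$. Moreover $C\cong\mathrm{Ext}(\mathbb Q/\mathbb Z,C)$; see Fuchs [8, Chapter IX]. We will see that $D$ is a group of extensions as well. So Kulikov's problem asks exactly whether *every cotorsion group* is a group of extensions.

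We write $tG$ for the torsion subgroup of $G$ and $t_pG$ for its $p$-component. The obstruction is described by

**Definition 1.2** *Let $E=C\oplus D$ be cotorsion. A prime $p$ is critical for $E$ if $C_p$ is unbounded and $C_p/tC_p$ is divisible. The group $E$ is critical if*

(i) *$E\ne qE$ for every prime $q$, and*

(ii) *$t_pD\neq0$ for some critical prime $p$.*

Let $\mathfrak c=2^{\aleph_0}$, and let $\mathrm{non}(\mathcal M)$ be the least size of a non-meagre subset of a perfect Polish space. The equation $2^{\mathrm{non}(\mathcal M)}=\mathfrak c$ holds after adding $\aleph_2$ Cohen reals to a model of GCH, see [2].

**Main Theorem 1.3** *Let $E=C\oplus D$ be a cotorsion group.*

(a) *If $C=0$, or if $|D|\le\mathfrak c$ and $E$ is not critical, then $E$ is a group of extensions.*

(b) *If $2^{\mathrm{non}(\mathcal M)}=\mathfrak c$ and $|D|\le\mathfrak c$, then $E$ is a group of extensions.*

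(c) *If $V=L$, $|E|\le\mathfrak c$ and $E$ is critical, then $E$ is not a group of extensions.*

This classifies the groups of extensions of size at most $\mathfrak c$ in both models. For an example, let $\widehat T_p$ be the $p$-adic completion of $T_p=\bigoplus_{n\ge1}\mathbb Z/p^n\mathbb Z$, and put $\widehat T=\prod_p\widehat T_p$. Then $\widehat T\oplus\mathbb Q/\mathbb Z$ is critical, which gives

**Corollary 1.4** *Both $\widehat T$ and $\mathbb Q/\mathbb Z$ are groups of extensions, but ZFC does not decide whether $\widehat T\oplus\mathbb Q/\mathbb Z$ is one. Kulikov's problem has a negative answer under $V=L$, and its restriction to groups of cardinality at most $\mathfrak c$ is independent of ZFC.*

Larger counterexamples are more robust. Let $\diamondsuit_{>\theta}$ say that $\diamondsuit_\lambda(S)$ holds for all regular $\lambda>\theta$ and all stationary $S\subseteq\lambda$. By Jensen's theorem $L$ satisfies $\diamondsuit_{>\aleph_0}$, and each set-generic extension of $L$ satisfies $\diamondsuit_{>\theta}$ for some $\theta$.

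**Theorem 1.5** *Let $\delta$ be an infinite cardinal such that $\diamondsuit_{>\delta}$ holds or $\delta$ is strongly compact. If $\kappa>\delta$ is a strong limit cardinal of cofinality $\omega$, then $\prod_pJ_p\oplus\mathbb Q^{(\kappa)}$ is not a group of extensions. So Kulikov's problem has a negative answer.*

We do not decide whether ZFC alone provides a counterexample of cardinality greater than $\mathfrak c$.

The closest earlier work concerns the ranks of Ext for a fixed second argument, mostly $B=\mathbb Z$. For $V=L$ see Hiller, Huber and Shelah [13], Eklof and Huber [5], Mekler, Rosłanowski and Shelah [16], and Shelah and Strüngmann [20]. Shelah [18] proved that $\mathrm{Ext}(A,\mathbb Z)\cong\mathbb Q$ is consistent, and Kulikov's neighbouring Problem 1.66 was treated in [19]. In Problem 1.65 both arguments vary. A counterexample must therefore exclude all groups $B$, including mixed ones, while for the positive results we may construct $B$ to suit. This is done by

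**Theorem 1.6** *Let $\mu\le\mathfrak c$ and $\nu=\nu^\mu$ be infinite cardinals. Let $P=\prod_pP_p$, where each $P_p$ is either $\widehat T_p$ or the completion of a non-zero free $J_p$-module. Let $D$ be divisible with $|D|\le\nu$. Suppose that*

(i) *$|P|=\nu$, and either $\nu=\mathfrak c$ or some $P_q$ is the completion of a free module of rank $\nu$;*

(ii) *if $t_pD\ne0$, then $|t_pD|\le|P_p|$, and either $P_p$ is torsion-free or $\mu\ge\mathrm{non}(\mathcal M)$.*

*Then there are a torsion-free group $X$ of cardinality $\mu$ and a subgroup $B\subseteq P$ such that $P/B$ is torsion-free divisible and $\mathrm{Ext}(X,B)\cong D$.*

The proof is in Section 3. It kills extension classes one at a time, an idea from the construction of splitters by Göbel and Shelah [9] and from Eklof and Trlifaj [7]. The additional task here is to keep exactly the group $D$ alive. For this we make $X$ rigid with algebraically independent $q$-adic numbers, in the manner of Corner [4].

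## 2 Proof of Main Theorem 1.3

We use the following facts from [8] freely. The functor Ext is right exact in each variable; in particular $\mathrm{Ext}(A,B)$ maps onto $\mathrm{Ext}(A',B/B')$ for subgroups $A'\subseteq A$ and $B'\subseteq B$. The group $\mathrm{Ext}(A,B)$ is divisible if $A$ is torsion-free, and reduced if $A$ is torsion. It vanishes if $A$ is torsion-free and $B$ is cotorsion. Bounded groups and quotients of cotorsion groups are cotorsion.

**Proof of (a) and (b).** If $C=0$, apply Theorem 1.6 with $\mu=\aleph_0$, $\nu=\nu^{\aleph_0}\ge|D|$, and every $P_p$ the completion of a free module of rank $\nu$.

Now let $|D|\le\mathfrak c$. For each $p$ we choose a $p$-group $A_p$, a reduced cotorsion $J_p$-module $C'_p$ with $\mathrm{Ext}(A_p,C'_p)\cong C_p$, and an epimorphic image $P_p$ of $C'_p$.

1. If $C_p=0$, let $A_p=0$, and let $C'_p=P_p$ be the completion of a free module of rank $2^{\mathfrak c}$.
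2. If $C_p$ has exponent $p^n>1$, write $C_p=\mathbb Z/p^n\mathbb Z\oplus N$. Put $A_p=\mathbb Z/p^n\mathbb Z$, $C'_p=J_p\oplus N$ and $P_p=J_p$.
3. If $C_p$ is unbounded and $p$ is not critical, put $A_p=\mathbb Z(p^\infty)$, $C'_p=C_p$ and $P_p=J_p$. The torsion-free cotorsion module $C_p/tC_p$ is not divisible, so it has a summand $J_p$.
4. If $p$ is critical, put $A_p=\mathbb Z(p^\infty)$, $C'_p=C_p$ and $P_p=\widehat T_p$.

We check the epimorphism in case 4. The group $tC_p$ is unbounded, since otherwise it would split off with a divisible complement. So a basic subgroup of $tC_p$ maps onto $T_p$. By pure-injectivity this map extends to $C_p\to\widehat T_p$. The cokernel is divisible because $\widehat T_p/T_p$ is. It is also reduced, being the quotient of a reduced group by a cotorsion subgroup. Hence it is zero.

Theorem 1.6 applies to $P=\prod P_p$ with the following cardinals.

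- If some $C_q=0$, equivalently $E=qE$, take $(\mu,\nu)=(\mathfrak c,2^{\mathfrak c})$.
- If all $C_q\ne0$ and $E$ is not critical, take $(\mu,\nu)=(\aleph_0,\mathfrak c)$.
- If all $C_q\ne0$ and $2^{\mathrm{non}(\mathcal M)}=\mathfrak c$, take $(\mu,\nu)=(\mathrm{non}(\mathcal M),\mathfrak c)$.

Let $X,B$ be the resulting groups, and let $B'$ be the preimage of $B$ in $C'=\prod C'_p$. The kernel of $C'\to P$ is cotorsion because $P$ is reduced. Hence $\mathrm{Ext}(X,B')\cong\mathrm{Ext}(X,B)\cong D$. As $C'/B'$ is torsion-free divisible,
$$\mathrm{Ext}\Big(\bigoplus_pA_p,B'\Big)\cong\prod_p\mathrm{Ext}(A_p,C')\cong C .$$
Thus $E\cong\mathrm{Ext}(X\oplus\bigoplus_pA_p,\,B')$. $\square$

For (c) we first recover information about $A$ and $B$ from the abstract group $\mathrm{Ext}(A,B)$. The next three propositions hold in ZFC.

**Proposition 2.1** *Let $E=\mathrm{Ext}(A,B)$.*

(a) *$E/pE\cong\mathrm{Hom}(A[p],B/pB)$.*

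(b) *If $B$ is reduced and $1<|E/pE|\le\mathfrak c$ for all $p$, then $|B|\le\mathfrak c$ and $2^{\dim A[p]}\le\mathfrak c$ for all $p$.*

PROOF. By right exactness,
$$E/pE\cong\mathrm{Ext}(A,B/pB)\cong\mathrm{Ext}(A[p],B/pB)\cong(B/pB)^{\dim A[p]},$$
which is (a). In (b) we obtain the bound on $A[p]$ and $|B/pB|\le\mathfrak c$ for all $p$.

Choose $B_0\subseteq B$ of size at most $\mathfrak c$ with $B=B_0+nB$ for all $n\geq 1$. Given $b=b_1\in B$, choose recursively $a_n\in B_0$ and $b_{n+1}\in B$ with $b_n=a_n+(n+1)b_{n+1}$. If $b$ and $b'$ give the same sequence $(a_n)$, then the elements $b_n-b'_n$ generate a divisible group, so $b=b'$. Hence $|B|\le\mathfrak c^{\aleph_0}=\mathfrak c$. $\square$

**Proposition 2.2** *If $B$ is reduced and $p$ is critical for $\mathrm{Ext}(A,B)$, then $\mathrm{Hom}(t_pA,B)$ is bounded and $B/tB$ is $p$-divisible.*

PROOF. In the exact sequence
$$\mathrm{Hom}(tA,B)\to\mathrm{Ext}(A/tA,B)\to\mathrm{Ext}(A,B)\to\mathrm{Ext}(tA,B)\to0\tag{2.1}$$
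the second term is divisible and the fourth is reduced. So $D$ is the cokernel of the first map, and $C_p\cong\mathrm{Ext}(t_pA,B)$.

We have $p^kB\ne p^{k+1}B$ for all $k$. Otherwise $p^kB$, being reduced, is uniquely $p$-divisible, and then $C_p\cong\mathrm{Ext}(t_pA,B/p^kB)$ is bounded. Thus we can choose $b_n\in B$ with $p^{n-1}b_n\notin p^nB$.

Suppose that the reduced part of $t_pA$ is unbounded. Then $t_pA$ contains a copy of $T_p$, so $G=\prod_nB/p^nB$ is a quotient of $C_p$. Hence $G/tG$ is divisible, and $(b_n+p^nB)_n=py+z$ with $y,z\in G$ and $p^kz=0$ for some $k$. For $n>k$ this gives $p^{n-1}b_n\in p^nB$, a contradiction. So $t_pA$ is the sum of a bounded and a divisible group, and $\mathrm{Hom}(t_pA,B)$ is bounded.

Since $C_p$ is unbounded, so is $t_pA$, which therefore contains $\mathbb Z(p^\infty)$. Now $\mathrm{Ext}(\mathbb Z(p^\infty),B/tB)$ is a reduced torsion-free quotient of $C_p$. It is zero because $C_p/tC_p$ is divisible. By Proposition 2.1(a), $B/tB$ is $p$-divisible. $\square$

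For torsion groups $B$ the following goes back to Baer [1].

**Proposition 2.3** *If $X$ is countable and torsion-free and $B/tB$ is $p$-divisible, then $\mathrm{Ext}(X,B)[p]=0$.*

PROOF. As $\mathrm{Ext}(X,B[p])=0$, multiplication by $p$ induces an isomorphism $\mathrm{Ext}(X,B)\to\mathrm{Ext}(X,pB)$. So $\mathrm{Ext}(X,B)[p]$ is isomorphic to the cokernel of $\mathrm{Hom}(X,B)\to\mathrm{Hom}(X,B/pB)$.

Any map $X\to B/pB$ extends $J_p$-linearly to $J_p\otimes X$. This countably generated torsion-free module is the direct sum of a free and a divisible module [14, Theorem 20]. The map vanishes on the divisible summand. On the free summand it lifts along the epimorphism of $J_p$-modules $t_pB\to B/pB$. So the cokernel is zero. $\square$

The next two propositions adapt the method of [13, 5]. We include proofs of the exact forms needed.

**Proposition 2.4** *Let $\lambda\ge|B|$ be regular and uncountable, and assume $\diamondsuit_\lambda(S')$ for all stationary $S'\subseteq\lambda$. Let $Y$ be the union of a continuous chain $(Y_\alpha)_{\alpha<\lambda}$ with $|Y_\alpha|<\lambda$. If*
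$$S=\{\alpha:\mathrm{Ext}(Y_{\alpha+1}/Y_\alpha,B)\ne0\}$$
*is stationary, then $|\mathrm{Ext}(Y,B)|>\lambda$.*

PROOF. Let $F_\alpha$ be free on the set $Y_\alpha$, let $R_\alpha=\ker(F_\alpha\to Y_\alpha)$, and let $F,R$ be the unions. Then $\mathrm{Ext}(Y,B)$ is $\mathrm{Hom}(R,B)$ modulo the maps which extend to $F$.

The group $R_{\alpha+1}/R_\alpha$ embeds in the free group $F_{\alpha+1}/F_\alpha$ with cokernel $Y_{\alpha+1}/Y_\alpha$. So $R_\alpha$ is a summand of $R_{\alpha+1}$. Moreover, for $\alpha\in S$ there is $\varepsilon_\alpha:R_{\alpha+1}\to B$ vanishing on $R_\alpha$ which has no extension to $F_{\alpha+1}$ vanishing on $F_\alpha$.

Let $c_\beta:R\to B$ $(\beta<\lambda)$ be given. Partition $S$ into stationary sets $S_\beta$ $(\beta<\lambda)$. Diamond provides homomorphisms $h_\alpha:F_\alpha\to B$ such that, for each $\beta$, every $h:F\to B$ restricts to $h_\alpha$ for some $\alpha\in S_\beta$.

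Define $c:R\to B$ recursively. At step $\alpha$ take any extension $c'$ of $c\restriction R_\alpha$ to $R_{\alpha+1}$, and keep it if $\alpha\notin S$. If $\alpha\in S_\beta$, then at most one of $c'-c_\beta$ and $c'+\varepsilon_\alpha-c_\beta$ extends to a map on $F_{\alpha+1}$ which agrees with $h_\alpha$. Choose $c\restriction R_{\alpha+1}\in\{c',c'+\varepsilon_\alpha\}$ so that $c-c_\beta$ has no such extension.

Then no $c-c_\beta$ extends to $F$. So $\lambda$ classes cannot exhaust $\mathrm{Ext}(Y,B)$. $\square$

**Proposition 2.5** *Assume $\diamondsuit_{>\theta}$ and $|B|\le\theta^+$. Suppose that $|\mathrm{Ext}(Y,B)|\le|Y|+\theta^+$ for all subgroups $Y$ of $X$. Then $\mathrm{Ext}(X,B)\cong\mathrm{Ext}(X_0,B)$ for some subgroup $X_0\subseteq X$ with $|X_0|\le\theta$.*

PROOF. Call a group *filtered* if it is the union of a continuous chain, starting at $0$, whose factors $G$ satisfy $|G|\le\theta$ and $\mathrm{Ext}(G,B)=0$. We use two known results, see [6] or [11].

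- *Eklof's lemma:* if $Y$ is filtered, then $\mathrm{Ext}(Y,B)=0$.
- *Shelah's singular compactness theorem* [17]: if $|Y|>\theta$ is singular and all subgroups of smaller cardinality are filtered, then $Y$ is filtered.

Let $\mathcal Y$ be the class of groups all of whose subgroups $Y'$ satisfy $|\mathrm{Ext}(Y',B)|\le|Y'|+\theta^+$, with $\mathrm{Ext}(Y',B)=0$ when $|Y'|\le\theta$. This class is closed under subgroups and contains every $G$ with $\mathrm{Ext}(G,B)=0$.

We show by induction on $\lambda=|Y|$ that each $Y\in\mathcal Y$ is filtered. Only regular $\lambda>\theta$ needs an argument. Write $Y$ as the union of a continuous chain $(Y_\alpha)_{\alpha<\lambda}$ of smaller subgroups. After thinning out, $\mathrm{Ext}(Y_{\alpha+1}/Y_\alpha,B)\ne0$ whenever $\mathrm{Ext}(Y_\beta/Y_\alpha,B)\ne0$ for some $\beta>\alpha$. By Proposition 2.4 a club avoids all such $\alpha$. Along this club the first term and all factors belong to $\mathcal Y$. They are filtered by induction, and hence so is $Y$.

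There is $X_0\subseteq X$ of size at most $\theta$ such that $\mathrm{Ext}(X_1/X_0,B)=0$ whenever $X_0\subseteq X_1\subseteq X$ and $|X_1|\le\theta$. Otherwise we could build a chain of length $\theta^+$ in $X$ whose union violates the hypothesis, by Proposition 2.4.

Since $2^\theta=\theta^+$, we have $|\mathrm{Hom}(X_0,B)|\le\theta^+$. The exact sequences
$$\mathrm{Hom}(X_0,B)\to\mathrm{Ext}(Y/X_0,B)\to\mathrm{Ext}(Y,B)\qquad(X_0\subseteq Y\subseteq X)$$
now show that $X/X_0\in\mathcal Y$. Thus $\mathrm{Ext}(X/X_0,B)=0$, and restriction to $X_0$ is the required isomorphism. $\square$

**Proof of (c).** Assume $V=L$, so $\mathfrak c=\aleph_1$. Suppose that $E=\mathrm{Ext}(A,B)$ is critical and $|E|\le\aleph_1$. We may assume that $B$ is reduced. Let $p$ be a critical prime with $t_pD\ne0$.

By Proposition 2.1, $|B|\le\aleph_1$ and $tA$ is countable. So $|\mathrm{Hom}(tA,B)|\le\aleph_1$, and (2.1) gives $|\mathrm{Ext}(A/tA,B)|\le\aleph_1$. Proposition 2.5 with $\theta=\aleph_0$ yields a countable $X_0\subseteq A/tA$ with
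$$\mathrm{Ext}(A/tA,B)\cong\mathrm{Ext}(X_0,B).$$
By Propositions 2.2 and 2.3 this group has no $p$-torsion.

Now $\mathrm{Hom}(tA,B)$ is the direct sum of the bounded $p$-group $\mathrm{Hom}(t_pA,B)$ and a $p$-divisible group. Its image in $\mathrm{Ext}(A/tA,B)$ is therefore $p$-divisible. So the cokernel $D$ has no $p$-torsion, a contradiction. $\square$

## 3 Proof of Theorem 1.6

If $\nu>\mathfrak c$, take $q$ as in (i). Otherwise let $q$ be any prime. Put $M=\mathbb Q\otimes P$ and $M_q=\mathbb Q\otimes P_q$, so that $\dim_{\mathbb Q}M_q=\nu>\mu$.

**Step 1: the rigid group $X$.** Let $F=\prod_pF_p$ be the $\mathbb Z$-adic completion of $\bigoplus_{n<\omega}\mathbb Ze_n$, where $F_p$ is the $p$-adic completion. If $\mu\ge\mathrm{non}(\mathcal M)$, choose non-meagre sets $S_p\subseteq F_p$ of size at most $\mu$. Otherwise put $S_p=\emptyset$.

Choose $\Xi\subseteq\mathbb Q_q$ of size $\mu$ and $\zeta\in\mathbb Q_q\setminus\Xi$ with $\Xi\cup\{\zeta\}$ algebraically independent. Let $K=\mathbb Q(\Xi)$. Choose a $K$-independent set $\mathfrak B\subseteq\mathbb Q\otimes F_q$ of size $\mu$ which contains all $e_n$ and $\zeta e_0$, and whose $K$-span $\Omega$ contains $S_q$.

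Let $W_0$ be the $\mathbb Q$-span of $\mathfrak B$. Index $\Xi$ bijectively as $\{\xi_u:0\ne u\in W_0\}$, and put
$$W=W_0\oplus\bigoplus_{u\neq0}\mathbb Q\,\xi_uu\ \subseteq\ \mathbb Q[\Xi]\otimes W_0\ \subseteq\ \Omega .$$
We claim that
$$w\in W\text{ and }\xi_uw\in W\ \Longrightarrow\ w\in\mathbb Qu.\tag{3.1}$$
Elements of $W$ have degree at most one in $\Xi$, so $w\in W_0$. Comparing coefficients of $\xi_u$ then gives (3.1).

The span of the $e_n$ has codimension $\mu$ in $W$. So there is a $\mathbb Q$-linear map $W\to\mathbb Q\otimes\prod_{p\ne q}F_p$ which sends each $e_n$ to $e_n$ and whose image contains $S_p$ for all $p\ne q$. We embed $W$ in $\mathbb Q\otimes F$ as the graph of this map and define
$$X=W\cap F.$$
Then $\mathbb QX=W$ and $|X|=\mu$. Both $X$ and $F$ are torsion-free divisible modulo $\bigoplus\mathbb Ze_n$. Since $P$ is reduced and cotorsion, restriction identifies
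$$H:=\mathrm{Hom}(X,P)=\mathrm{Hom}(F,P)=P^\omega .$$
Each $h\in H$ is a product of $J_p$-linear maps $h_p:F_p\to P_p$.

Let $\mathcal P=\mathrm{Hom}(W,M)$, so $|\mathcal P|=\nu^\mu=\nu$. Each $h\in H$ induces a map $\bar h\in\mathcal P$, and these form a cotorsion subgroup $\bar H$. Let $H_0$ consist of those $h\in H$ with $h(e_n)\to0$ in the $\mathbb Z$-adic topology.

**Step 2: a copy of $D$.** We first prove that
$$\text{the divisible torsion group }\ \mathbb Q\bar H/(\bar H+\mathbb Q\bar H_0)\ \text{ has a summand isomorphic to }tD.\tag{3.2}$$
Let $t_pD\ne0$. It suffices to find an epimorphism $\pi:H\to Y$, with $Y$ torsion-free and $|Y/pY|=|P_p|$, which kills $H_0$ and every $h$ with $\bar h=0$. The group in (3.2) then maps onto $(\mathbb Q\otimes Y)/Y$, so its $p$-rank is at least $|P_p|\geq|t_pD|$.

If $P_p$ is torsion-free, let $Y$ be $P_p^\omega$ modulo the null sequences, and let $\pi(h)$ be the class of $(h_p(e_n))_n$. Then $Y$ is torsion-free, and
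$$Y/pY=(P_p/pP_p)^\omega/(P_p/pP_p)^{(\omega)}$$
has size $|P_p/pP_p|^{\aleph_0}=|P_p|$. Clearly $\pi$ kills $H_0$. If $\bar h=0$, then each $h_p(e_n)$ is torsion, hence zero.

If $P_p=\widehat T_p$, view it as the group of all $x\in\prod_n\mathbb Z/p^n\mathbb Z$ such that each power of $p$ divides almost all $x_n$. Then $Y=(\prod_n\mathbb Z/p^n\mathbb Z)/\widehat T_p$ is torsion-free and $|Y/pY|=\mathfrak c$. Let $\pi(h)$ be the class of the sequence whose $n$-th term is the $n$-th coordinate of $h_p(e_n)$. This map is onto and kills $H_0$.

Suppose in this case that $\bar h=0$. Then $h_p(S_p)$ consists of torsion elements; for $p=q$ use $S_q\subseteq KW$. So $S_p$ is covered by the closed subgroups $\ker(p^kh_p)$, $k<\omega$. By (ii) the set $S_p$ is non-meagre, so one of these subgroups is open and contains some $p^lF_p$. Thus $h_p$ has finite order, and $\pi(h)=0$. This proves (3.2).

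By (3.2) there is a group $H_1$ with $\bar H+\mathbb Q\bar H_0\subseteq H_1\subseteq\mathbb Q\bar H$ such that $H_1/\bar H$ is divisible and $\mathbb Q\bar H/H_1\cong tD$. Let $\Lambda$ be the maximal divisible subgroup of $H_1$. It is a $\mathbb Q$-space containing $\mathbb Q\bar H_0$. Since $\mathrm{Ext}(\mathbb Q,\bar H)=0$, every map $\mathbb Q\to H_1/\bar H$ lifts to $H_1$. Hence $H_1=\bar H+\Lambda$.

For $\gamma\in\mathcal P$ let $\gamma_q:W\to M_q$ be its $q$-component. Consider the $K$-linear maps $\Omega\to M_q$ which vanish on $\mathfrak B\setminus\{\zeta e_0\}$. Their restrictions to $W$ form a $\mathbb Q$-subspace of $\mathcal P$ of dimension $\nu$. It meets $\mathbb Q\bar H$ trivially, because $\gamma_q(\zeta e_0)=\zeta\gamma_q(e_0)$ for $\gamma\in\mathbb Q\bar H$.

Choose in it a subspace $R\cong D/tD$ and put $\mathcal D=\mathbb Q\bar H\oplus R$. Then
$$\mathcal D/(\bar H+\Lambda)\cong D,\tag{3.3}$$
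$$\gamma_q(\xi_uu)=\xi_u\gamma_q(u)\quad\text{for all }\gamma\in\mathcal D\text{ and }0\ne u\in W_0.\tag{3.4}$$

**Step 3: independent maps.** Let $N\subseteq M_q$ be a $K$-subspace with $|N|<\nu$. We claim that there is $f\in H_0$ such that
$$f_q(x)\notin N\quad\text{for all }0\ne x\in\Omega,\tag{3.5}$$
where $f_q$ is extended linearly to $\mathbb Q\otimes F_q$.

If $\nu>\mathfrak c$, choose distinct basis elements $a_n$ of $P_q$ outside the countable supports of the elements of $N$, and put $f(e_n)=q^na_n$.

If $\nu=\mathfrak c$, choose $a\in P_q$ of infinite order. For $s\in qJ_q$ consider $f(e_n)=s^{n+1}a$. For $0\neq x=\sum x_ne_n\in\Omega$ we have
$$f_q(x)=\Big(\sum_n x_ns^{n+1}\Big)a .$$
By Strassmann's theorem [3], a non-constant power series whose coefficients tend to zero takes each value only finitely often on $J_q$. So fewer than $\mathfrak c$ values of $s$ violate (3.5), and the claim follows.

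**Step 4: the induction.** Enumerate $\mathcal P=\{\chi_i:i<\nu\}$. We define $g_i\in\mathcal P$ recursively. Given $g_j$ for $j<i$, put
$$U_i=\sum_{j<i}g_j(W),\qquad\mathcal U_i=\mathrm{Hom}(W,U_i),$$
$$\psi_i=\begin{cases}\chi_i&\text{if }\chi_i\in\Lambda\text{ or }\chi_i\notin\mathcal D+\mathcal U_i,\\0&\text{otherwise.}\end{cases}$$
Let $N_i$ be the $K$-span of the $q$-components of $U_i+\psi_i(W)$. Then $|N_i|\le\mu+|i|<\nu$. Choose $f_i\in H_0$ satisfying (3.5) for $N_i$, and let
$$g_i=\psi_i+\bar f_i .$$
Note that $\bar f_i\in\bar H\cap\Lambda$.

By (3.5), $g_i(w)\in U_i$ implies $w=0$. So each $g_i$ is injective, and the sum $U=\bigoplus_{i<\nu}g_i(W)$ is direct. Put $\mathcal U=\mathrm{Hom}(W,U)$. From $\psi_i=g_i-\bar f_i\in\mathcal U+\bar H$ we get
$$\Lambda\subseteq\bar H+\mathcal U,\qquad\mathcal P=\mathcal D+\mathcal U.\tag{3.6}$$

The main point is that no more has been killed than was intended:
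$$\mathcal D\cap\mathcal U\subseteq\Lambda.\tag{3.7}$$
Let $0\ne\gamma\in\mathcal D\cap\mathcal U$. Write $\gamma=\sum_jg_j\alpha_j$, where $\alpha_j\in\mathrm{End}_{\mathbb Q}W$ and each $w\in W$ is killed by almost all $\alpha_j$. We first show that there is a last non-zero $\alpha_i$, and that it is a scalar.

Pick $u$ such that $\gamma$ is non-zero on $u$ or on $\xi_uu$. Let $v\in W_0$ be independent of $u$. Consider the six elements $t$ and $\xi_tt$ for $t\in\{u,v,u+v\}$. Let $i$ be the largest index for which $\alpha_i$ is non-zero on one of them. For these $t$, (3.4) gives
$$0=\gamma_q(\xi_tt)-\xi_t\gamma_q(t)\equiv(f_i)_q\big(\alpha_i(\xi_tt)-\xi_t\alpha_i(t)\big)\pmod{N_i}.$$
By (3.5) we have $\xi_t\alpha_i(t)=\alpha_i(\xi_tt)\in W$, and by (3.1) $\alpha_i(t)\in\mathbb Qt$. As $u$ and $v$ are independent, $\alpha_i$ acts on all six elements as multiplication by one rational number $a\ne0$.

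In particular $i$ is the last index with $\alpha_i(u)\ne0$, and also the last with $\alpha_i(v)\neq 0$. So $i$ and $a$ do not depend on $v$. Interchanging the roles of $u$ and $v$ covers the multiples of $u$ as well. The elements $t$ and $\xi_tt$ $(0\neq t\in W_0)$ span $W$, so
$$\gamma=ag_i+\gamma'\quad\text{with }\gamma'\in\mathcal U_i .$$

We finish by induction on $i$. We have
$$\psi_i=a^{-1}(\gamma-\gamma')-\bar f_i\in\mathcal D+\mathcal U_i .$$
By the definition of $\psi_i$ this forces $\psi_i\in\Lambda$, hence $g_i\in\Lambda$. Then $\gamma'\in\mathcal D\cap\mathcal U_i$ is zero or has a smaller last index, so $\gamma'\in\Lambda$. Thus $\gamma\in\Lambda$, and (3.7) is shown.

**Step 5: the group $B$.** Let $B$ be the kernel of $P\to M/U$. This map is onto. Indeed, each element of $M$ is the value at $e_0$ of a map in $\mathbb Q\bar H_0$, and $\mathbb Q\bar H_0\subseteq\bar H+\mathcal U$ by (3.6). So $P/B\cong M/U$ is torsion-free divisible.

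We have $\mathrm{Ext}(X,P)=0$ and $\mathrm{Hom}(X,M/U)=\mathcal P/\mathcal U$. Using (3.6), (3.7) and (3.3), we obtain
$$\mathrm{Ext}(X,B)\cong\mathcal P/(\bar H+\mathcal U)\cong\mathcal D/\big(\mathcal D\cap(\bar H+\mathcal U)\big)=\mathcal D/(\bar H+\Lambda)\cong D.\qquad\square$$

## 4 Proof of Theorem 1.5

Both summands are groups of extensions by Main Theorem 1.3(a). Suppose that their sum is $\mathrm{Ext}(A,B)$, with $B$ reduced. Then $|\mathrm{Ext}(A,B)|=\kappa$, and $|B|\le\mathfrak c$ by Proposition 2.1.

We claim that there is a cardinal $\theta$ with $\delta+\mathfrak c\le\theta<\kappa$ such that
$$|\mathrm{Ext}(Y,B)|\le\theta\quad\text{for all subgroups }Y\subseteq A\text{ with }|Y|<\kappa.\tag{4.1}$$
For related restrictions on $\mathrm{Ext}(A,\mathbb Z)$ at such cardinals see Grossberg and Shelah [12].

Each group $\mathrm{Ext}(Y,B)$ in (4.1) has size less than $\kappa$, since $\kappa$ is a strong limit. If (4.1) fails, there is a chain $Y_0\subseteq Y_1\subseteq\cdots$ in $A$ for which the cardinals $\kappa_n=|\mathrm{Ext}(Y_n,B)|$ are infinite, strictly increasing and cofinal in $\kappa$.

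The restriction $\mathrm{Ext}(Y_{n+1},B)\to\mathrm{Ext}(Y_n,B)$ is onto, with fibres of size $\kappa_{n+1}$. A compatible sequence of classes is represented by a chain of extensions, so it comes from a class over $\bigcup Y_n$. Hence $|\mathrm{Ext}(A,B)|\ge\prod_n\kappa_n>\kappa$ by König's theorem. This contradiction proves (4.1).

If $\diamondsuit_{>\delta}$ holds, then Proposition 2.5 applies to $A$: use (4.1) for subgroups of size less than $\kappa$, and $|\mathrm{Ext}(A,B)|=\kappa$ for the others. Together with (4.1) it gives $|\mathrm{Ext}(A,B)|\le\theta$, a contradiction.

Now let $\delta$ be strongly compact. We show that an extension of $B$ by $A$ splits if it splits over all subgroups of size less than $\delta$. For each $I\in[A]^{<\delta}$ choose a splitting $s_I$ over $\langle I\rangle$, and take a fine $\delta$-complete ultrafilter on $[A]^{<\delta}$. For $a\in A$ the values $s_I(a)$ lie in one coset of $B$. As $|B|<\delta$, they are constant on a set in the ultrafilter. These constant values define a splitting over $A$.

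Choose $\theta^+$ distinct elements of $\mathrm{Ext}(A,B)$. Each of their pairwise differences remains non-zero on some subgroup of size less than $\delta$. These subgroups generate a subgroup $Y$ with $|Y|\le\theta^+<\kappa$ and $|\mathrm{Ext}(Y,B)|\ge\theta^+$, contrary to (4.1). $\square$
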